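\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rme}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short derivation of Haldane pseudo-potentials]{A short derivation of
Haldane pseudo-potentials from short-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider $N$ particles in a plane, subject to a perpendicular magnetic field
and to a repulsive pair potential whose range shrinks to zero. Seiringer and
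Yngvason showed that the Hamiltonian, suitably rescaled, converges in the strong
resolvent sense to Haldane's pseudo-potential operators, with coupling constants
given by the scattering parameters of the potential.

We give a short, self-contained proof of their theorem under the same
hypotheses, hard cores included. Rotation invariance reduces the limit problem
to polynomials. The lower bound then follows from Bessel's inequality, and the
upper bound from taking the minimum, instead of the product, of the pair
correlation factors. Neither the scattering equation nor any three-body estimate
is needed, and all angular momentum channels are treated together.
\end{abstract}

\maketitle

\section{Introduction}

The pseudo-potentials of F.D.M.\ Haldane \cite{H} are two-body interactions
within the lowest Landau level (LLL) for which Laughlin's wave functions
\cite{Lau}
\begin{equation}
\Psi^{\rm L}_m=C_{N,m}\prod_{i<j}(z_i-z_j)^m\prod_{j}\rme^{-|z_j|^2/2}
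\end{equation}
are exact ground states. Here $z_1,\dots,z_N\in\C$ are the positions of the
particles. The $\ell$th pseudo-potential is
$\sum_{i<j}\mathfrak P^{(\ell)}_{ij}$, where $\mathfrak P^{(\ell)}_{ij}$ projects
the pair $ij$ onto relative angular momentum $\ell$. It annihilates
$\Psi^{\rm L}_m$ when $m>\ell$.

For a strong potential one cannot obtain these operators by restricting the
Hamiltonian to the LLL. A hard core, for example, gives infinite energy to every
non-zero function in that space. Lewin and Seiringer \cite{LS} gave a rigorous
derivation for rotating bosons and $\ell=0$. Seiringer and Yngvason \cite{SY}
then proved that, as the range of the potential tends to zero, every
pseudo-potential appears as a resolvent limit on its own energy scale. See
\cite[Sec.~4.1]{R} for a review.

The proof in \cite{SY} goes through the equivalence of resolvent convergence
with $\Gamma$-convergence in the weak and strong topologies \cite{DM}. Its lower
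bound uses a Dyson lemma involving contour integrals, which is derived from the
scattering equation and then averaged over radii to obtain weak lower
semicontinuity. Its upper bound uses a product of pair correlation factors. The
resulting two- and three-body terms are controlled by \cite[Lemma~2]{LS}, which
in turn rests on an inequality of Carlen \cite{Car}. The case $\ell=0$ requires
a separate discussion.

In the present paper we replace these tools by three observations.
\begin{enumerate}
\item At fixed total angular momentum, the LLL is a finite-dimensional space of
polynomials. States of low energy therefore have subsequences that converge
\emph{in norm}, and Fatou's lemma suffices to pass to the limit.
\item Let $w$ be the relative coordinate of a pair. The energy of a Fourier mode
$w^k g(|w|)$ on a small disc is, up to the Gaussian weight, exactly the
functional that defines the $k$th scattering parameter. The two-body lower bound
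thus follows from Bessel's inequality and that definition.
\item The gradient of a minimum of functions is the gradient of one of them. If
the pair correlation factors are combined by a minimum, no three-body terms
arise.
\end{enumerate}

We keep from \cite{LS,SY} the plan of matching two energy bounds, and the idea
of discarding, in the lower bound, configurations with several close pairs.
Inequality \eqref{eq:disc} below is of Dyson's type \cite{Dys}; in the $s$-wave
case it is standard to read off such inequalities from the variational principle
\cite{LY}. Observation (3) is the usual proof of the subadditivity of capacity.
Nearest-neighbor trial functions go back to \cite{Dys}, and the nearest relative
of ours is that of Agerskov, Reuvers and Solovej \cite[Sec.~2]{ARS}, who
correlate only the closest pair in a one-dimensional Bose gas. The finite
dimensionality in (1) is well known, and is used in \cite{LS,SY} to discuss the
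spectrum of the limit operator. Our contribution is to show that these
elementary devices are enough to prove the theorem.

As in \cite{SY}, the particle number is fixed throughout. We do not consider the
three-dimensional variant outlined in \cite[Sec.~4]{SY}.

\section{Model and main results}

Let $N\geq2$, and let $v:[0,\infty)\to[0,\infty]$ be measurable, zero beyond some
radius $R_0$, and not zero almost everywhere. The value $+\infty$ is allowed,
with the convention $\infty\cdot0=0$. For $0<a<1$ put $v_a(r)=a^{-2}v(r/a)$ and
\begin{equation}
H_a=H^{(0)}+\sum_{i<j}v_a(|x_i-x_j|),\qquad
H^{(0)}=\sum_{j=1}^N\bigl((-\rmi\nabla_j-x_j^\perp)^2-2\bigr)
\end{equation}
on $L^2(\R^{2N})$, where $x^\perp=(-x^{(2)},x^{(1)})$.

We set $z_j=x_j^{(1)}+\rmi x_j^{(2)}$ and write wave functions as
$\rme^{-|z|^2/2}u(z)$ with $z\in\C^N$. This identifies $L^2(\R^{2N})$ with
$\Hh=L^2(\C^N,d\gamma)$, where $d\gamma=\rme^{-|z|^2}dz$ and $dz$ is Lebesgue
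measure. The operator $H_a$ is defined by the closed quadratic form
\begin{equation}\label{eq:form}
F_a(u)=\int_{\C^N}\Bigl(4\sum_{j=1}^N|\partial_{\bar z_j}u|^2
+\sum_{i<j}v_a(|z_i-z_j|)\,|u|^2\Bigr)d\gamma .
\end{equation}
We set $F_a=+\infty$ outside the form domain of $H^{(0)}$. That domain is the
usual magnetic Sobolev space, and is contained in $H^1_{\rm loc}$. If $F_a$ is
not densely defined, as for a hard core, resolvents of $H_a$ are understood to
vanish on the orthogonal complement of its domain.

For $\ell\geq0$, let $\B_\ell\subset\Hh$ be the closed subspace of entire
functions divisible by $\prod_{i<j}(z_i-z_j)^\ell$, and let $P_\ell$ be the
orthogonal projection onto it. The LLL is $\B_0=\ker H^{(0)}$. Since the Landau
levels have spacing $4$,
\begin{equation}\label{eq:gap}
F_a(u)\geq4\|(1-P_0)u\|^2 .
\end{equation}
We also have $\Hh=\bigoplus_{L\in\Z}\Hh_L$, where the sector $\Hh_L$ of total
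angular momentum $L$ consists of the functions with
$u(\rme^{\rmi\theta}z)=\rme^{\rmi L\theta}u(z)$. The entire functions in $\Hh_L$
are the homogeneous polynomials of degree $L$; for $L<0$ there is only the zero
function. Polynomials are always understood to be analytic.

Given a pair $i<j$, we use the coordinates
\begin{equation}
w=z_i-z_j\in\C,\qquad
y=\bigl(\tfrac12(z_i+z_j),(z_m)_{m\neq i,j}\bigr)\in\C^{N-1},
\end{equation}
in which
\begin{equation}
d\gamma=\rme^{-|w|^2/2}dw\,d\nu(y),\qquad
d\nu(y)=\rme^{-2|y_1|^2-\sum_{m\geq2}|y_m|^2}dy .
\end{equation}
For $u\in\B_0$ we expand $u=\sum_{k\geq0}w^k u^{ij}_k(y)$ and define
\begin{equation}\label{eq:qk}
q_k(u)=\sum_{i<j}\int_{\C^{N-1}}|u_k^{ij}|^2\,d\nu .
\end{equation}
These forms are bounded, because
$\|u\|^2=\sum_k\pi2^{k+1}k!\int|u_k^{ij}|^2d\nu$ for each pair. The effective
Hamiltonian $\hf_\ell$ of \cite{SY} is the operator on $\B_\ell$ with quadratic
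form $q_\ell$. Equivalently, it is the compression to $\B_\ell$ of
$(\pi2^{\ell+1}\ell!)^{-1}\sum_{i<j}\mathfrak P^{(\ell)}_{ij}$.

Finally, the scattering parameters are defined for $\ell\geq1$ by
\begin{equation}\label{eq:b}
b_\ell=\frac1{4\pi\ell}\inf\Bigl\{\int_{\R^2}|x|^{2\ell}
\bigl(|\nabla f|^2+\tfrac12v(|x|)|f|^2\bigr)dx:
\lim_{|x|\to\infty}f(x)=1\Bigr\}.
\end{equation}
We take $f$ to be a locally absolutely continuous function of
$|x|\in(0,\infty)$.\footnote{Taking all $f\in H^1_{\rm loc}(\R^2)$ gives the same
number. In one direction, averaging over angles does not increase the functional.
In the other, a radial $f$ can be replaced by $\min\{|f|,1\}$ and then cut off in
a disc of radius $\delta$ about the origin, at a cost that vanishes as
$\delta\to0$ because $\ell\geq1$.}
The following is Theorem~1 of \cite{SY}.

\begin{theorem}\label{thm:main}
For all $\ell\geq1$, $\mu>0$ and $\psi\in\Hh$,
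\begin{equation}
\lim_{a\to0}\,(\mu+a^{-2\ell}H_a)^{-1}\psi
=(\mu+8\pi\ell b_\ell\hf_\ell)^{-1}P_\ell\psi
\end{equation}
in the norm of $\Hh$. For $\ell=0$ one has, in the same sense,
\begin{equation}
\lim_{a\to0}\,(\mu+\ln(1/a^2)H_a)^{-1}\psi=(\mu+8\pi\hf_0)^{-1}P_0\psi .
\end{equation}
\end{theorem}

\begin{remark}
All operators in the theorem commute with permutations of the particles, so the
statements for bosons and fermions follow by restriction.
\end{remark}

\begin{remark}\label{rem:scales}
Introduce the energy scales
\begin{equation}
\eps_0(a)=\frac{8\pi}{\ln(1/a^2)},\qquad
\eps_k(a)=8\pi kb_k\,a^{2k}\quad(k\geq1).
\end{equation}
By Lemma~\ref{lem:two} below all $b_k$ are positive and finite, so
$\eps_\ell(a)/\eps_k(a)\to0$ for $k<\ell$. After rescaling $\mu$, the theorem
says that $(\mu+\eps_\ell(a)^{-1}H_a)^{-1}\to(\mu+\hf_\ell)^{-1}P_\ell$ strongly,
for every $\ell\geq0$. We shall prove it in this form.
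\end{remark}

The same proof gives convergence in operator norm in each sector. With a
harmonic trap it gives norm convergence on the whole space, which is the
statement from which \cite{SY} deduces the convergence of ground states to
Laughlin states.

\begin{corollary}\label{cor:norm}
Let $\ell\geq0$, $\mu>0$ and $K=\lambda|z|^2$ with $\lambda\geq0$. As $a\to0$,
\begin{equation}\label{eq:trap}
\bigl(\mu+\eps_\ell(a)^{-1}H_a+K\bigr)^{-1}\longrightarrow
\bigl(\mu+\hf_\ell+P_\ell KP_\ell\bigr)^{-1}P_\ell
\end{equation}
in operator norm on each $\Hh_L$, the sums being form sums. If $\lambda>0$, the
convergence holds in operator norm on $\Hh$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The two-body energy}

Both energy bounds will involve the quantity
\begin{equation}\label{eq:E}
E_k(a,r)=\inf\Bigl\{2\pi\int_0^r\bigl(2|f'(s)|^2+v_a(s)|f(s)|^2\bigr)s^{2k+1}ds:
f(r)=1\Bigr\},
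\end{equation}
where $k\geq0$ and $f$ is locally absolutely continuous on $(0,r]$. Its
asymptotics are standard (cf.\ \cite{LY,SY}); we include the argument for
completeness.

\begin{lemma}\label{lem:two}
We have $0<b_k<\infty$ for $k\geq1$. If $r>0$ is fixed, or if $r=1/\ln(1/a)$,
then $E_k(a,r)/\eps_k(a)\to1$ as $a\to0$, for every $k\geq0$.
\end{lemma}

\begin{proof}
By scaling, $E_k(a,r)=a^{2k}e_k(r/a)$, where $e_k(R)$ is the infimum
\eqref{eq:E} with potential $v$ and radius $R$. Fix $R_1>R_0$. Then $e_k(R_1)$ is
finite, since $f$ may vanish on $(0,R_0]$. It is also positive: trial functions
with energy tending to zero would tend to $1$ pointwise, by the Cauchy--Schwarz
inequality, and Fatou's lemma would force $v=0$ almost everywhere.

For $R>R_1$, prescribe $t=f(R_1)$ and minimize on both sides of $R_1$. With
$\rho=\int_{R_1}^R(4\pi s^{2k+1})^{-1}ds$ this gives
\[
e_k(R)=\min_t\bigl\{e_k(R_1)|t|^2+\rho^{-1}|1-t|^2\bigr\}
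=\bigl(e_k(R_1)^{-1}+\rho\bigr)^{-1}.
\]
Hence $e_0(R)\ln R\to4\pi$ as $R\to\infty$, while for $k\geq1$ the function
$e_k(R)$ has a positive finite limit. This limit is $8\pi kb_k$. Indeed, a trial
function for $e_k(R)$, extended by $1$, is admissible in \eqref{eq:b}, and an
admissible $f$ in \eqref{eq:b} gives the trial function $f/f(R)$ for large $R$.
The lemma follows, since $\ln(r/a)/\ln(1/a)\to1$ for both choices of $r$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
Let $a_n\to0$, and let $u_n$ converge in the norm of $\Hh$ to a polynomial $p$.
Then, for every $k\geq0$,
\begin{equation}
\liminf_{n\to\infty}\eps_k(a_n)^{-1}F_{a_n}(u_n)\geq q_k(p).
\end{equation}
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that the lower limit is a limit and that
all $F_{a_n}(u_n)$ are finite. In the coordinates $(w,y)$ of a pair $ij$, put
\[
g_n^{ij}(s,y)=\frac1{2\pi}\int_0^{2\pi}
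(s\rme^{\rmi\theta})^{-k}\,u_n(s\rme^{\rmi\theta},y)\,d\theta .
\]
With $p$ in place of $u_n$, this integral equals $p_k^{ij}(y)$ for every $s>0$.
Hence the norm of $w^k(g_n^{ij}(|w|,y)-p_k^{ij}(y))$ is at most $\|u_n-p\|$.
Along a further subsequence we therefore have, for all pairs,
\begin{equation}\label{eq:ae}
g_n^{ij}(s,y)\to p_k^{ij}(y)\quad\text{for almost every }(s,y).
\end{equation}

For almost every $y$ the function $u_n(\cdot,y)$ is in $H^1_{\rm loc}(\C)$, so
$g=g_n^{ij}(\cdot,y)$ is locally absolutely continuous on $(0,\infty)$. On the
circle $|w|=s$, the $k$th Fourier coefficient of $u_n$ is $s^kg(s)$. Since
$2\partial_{\bar w}=\rme^{\rmi\theta}(\partial_s+\rmi s^{-1}\partial_\theta)$,
the $(k+1)$th coefficient of $2\partial_{\bar w}u_n$ is
$(\partial_s-k/s)(s^kg)=s^kg'$. Bessel's inequality and the definition
\eqref{eq:E} give, for $r>0$,
\begin{align}
\int_{|w|<r}\bigl(8|\partial_{\bar w}u_n|^2+v_{a_n}(|w|)|u_n|^2\bigr)dw
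&\geq2\pi\int_0^r\bigl(2|g'|^2+v_{a_n}|g|^2\bigr)s^{2k+1}ds\notag\\
&\geq E_k(a_n,r)\,|g_n^{ij}(r,y)|^2 .\label{eq:disc}
\end{align}

To add up the pairs, let $Y_r$ be the set of $y\in\C^{N-1}$ whose components have
mutual distances greater than $2r$ (so $Y_r=\C$ if $N=2$). In the region
$T_{ij}=\{|w|<r,\ y\in Y_r\}$, the pair $ij$ is the only one at distance less
than $r$. These regions are therefore disjoint. Moreover,
$\partial_{\bar w}=\frac12(\partial_{\bar z_i}-\partial_{\bar z_j})$ implies
\[
4|\partial_{\bar z_i}u_n|^2+4|\partial_{\bar z_j}u_n|^2
\geq8|\partial_{\bar w}u_n|^2 .
\]
Restricting the integral \eqref{eq:form} to $\bigcup_{i<j}T_{ij}$ and using
\eqref{eq:disc}, we obtain
\begin{equation}
F_{a_n}(u_n)\geq\rme^{-r^2/2}E_k(a_n,r)
\sum_{i<j}\int_{Y_r}|g_n^{ij}(r,y)|^2\,d\nu(y).
\end{equation}
By Lemma~\ref{lem:two}, \eqref{eq:ae} and Fatou's lemma, for almost every $r>0$,
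\[
\lim_{n\to\infty}\eps_k(a_n)^{-1}F_{a_n}(u_n)
\geq\rme^{-r^2/2}\sum_{i<j}\int_{Y_r}|p_k^{ij}|^2\,d\nu .
\]
As $r\downarrow0$ the sets $Y_r$ increase to a set of full measure, and the right
side tends to $q_k(p)$.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
Let $\ell\geq0$ and let $p\in\B_\ell$ be a polynomial. There are functions
$0\leq S_a\leq1$ such that $S_ap\to p$ in $\Hh$ as $a\to0$, and
\begin{equation}
\limsup_{a\to0}\eps_\ell(a)^{-1}F_a(S_ap)\leq q_\ell(p).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=1/\ln(1/a)$, with $a$ so small that $r>aR_0$. Choose a trial function $f$
for $E_\ell(a,r)$ with energy at most $(1+a)E_\ell(a,r)$. Replacing $f$ by
$\min\{|f|,1\}$, we may assume $0\leq f\leq1$. Extend $f$ by $1$ beyond $r$, and
set
\begin{equation}
S_a(z)=\min_{i<j}f(|z_i-z_j|).
\end{equation}
Since $r\to0$, we have $S_ap\to p$ by dominated convergence.

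As $p$ is analytic and $S_a$ is real,
$4\sum_j|\partial_{\bar z_j}(S_ap)|^2=|p|^2|\nabla S_a|^2$. At almost every point,
$\nabla S_a$ is the gradient of one of the functions $f(|z_i-z_j|)$, so
$|\nabla S_a|^2\leq2\sum_{i<j}f'(|z_i-z_j|)^2$. Also $S_a\leq f(|z_i-z_j|)$ for
each pair. The function $W=2(f')^2+v_af^2$ vanishes beyond $r$, and different
powers of $w$ are orthogonal on circles. Therefore\footnote{The function $S_ap$
does belong to the form domain of $H^{(0)}$. It is locally absolutely continuous
on almost every line parallel to a real coordinate axis, since almost all such
lines miss the sets $\{z_i=z_j\}$. The estimate \eqref{eq:upper} shows that
$p\nabla S_a\in L^2(d\gamma)$, and $S_a\nabla p$ and $|z|S_ap$ are in
$L^2(d\gamma)$ because $p$ is a polynomial.}
\begin{align}
F_a(S_ap)&\leq\sum_{i<j}\int_{\C^N}W(|z_i-z_j|)\,|p|^2\,d\gamma\notag\\
&=\sum_{k\geq\ell}q_k(p)\int_{|w|<r}W(|w|)\,|w|^{2k}\rme^{-|w|^2/2}dw\notag\\
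&\leq(1+a)E_\ell(a,r)\sum_{k\geq\ell}r^{2(k-\ell)}q_k(p).\label{eq:upper}
\end{align}
The last sum has finitely many terms and tends to $q_\ell(p)$. Now apply
Lemma~\ref{lem:two}.
\end{proof}

\subsection{Convergence of the resolvents}\label{ss:res}

Fix $\ell\geq0$ and $\mu>0$, and write
\[
G_a=(\mu+\eps_\ell(a)^{-1}H_a)^{-1},\qquad G=(\mu+\hf_\ell)^{-1}P_\ell .
\]
By Remark~\ref{rem:scales} we have to show that $G_a\psi\to G\psi$. These
operators have norm at most $1/\mu$, so it suffices to take $\psi$ in a single
sector $\Hh_L$. Since $F_a$, $q_\ell$ and $\B_\ell$ are invariant under the
rotations $z\mapsto\rme^{\rmi\theta}z$, the vectors $u_a=G_a\psi$ and $p=G\psi$
also lie in $\Hh_L$. In particular, $p$ is a polynomial. Completing the square
shows that $u_a$ and $p$ are the unique minimizers of
\begin{align*}
J_a(u)&=\eps_\ell(a)^{-1}F_a(u)+\mu\|u\|^2-2\operatorname{Re}\langle\psi|u\rangle,
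&&u\in\Hh,\\
J(u)&=q_\ell(u)+\mu\|u\|^2-2\operatorname{Re}\langle\psi|u\rangle,
&&u\in\B_\ell,
\end{align*}
respectively. From $J_a(u_a)\leq J_a(0)=0$ we get
\begin{equation}\label{eq:apriori}
\|u_a\|\leq2\|\psi\|/\mu,\qquad F_a(u_a)\leq\eps_\ell(a)\|\psi\|^2/\mu .
\end{equation}
Thus $(1-P_0)u_a\to0$ by \eqref{eq:gap}, while $P_0u_a$ stays bounded in the
finite-dimensional space $\B_0\cap\Hh_L$. Every sequence $a\to0$ therefore has a
subsequence $a_n$ along which $u_{a_n}$ converges in norm to a polynomial $u$.

For $k<\ell$, Lemma~\ref{lem:lower} and \eqref{eq:apriori} give $q_k(u)=0$,
because $\eps_\ell(a)/\eps_k(a)\to0$. So $u$ is divisible by each
$(z_i-z_j)^\ell$. These polynomials are pairwise coprime, and hence
$u\in\B_\ell$. Lemma~\ref{lem:lower} with $k=\ell$, the minimality of $u_{a_n}$
and Lemma~\ref{lem:upper} now yield
\begin{equation}\label{eq:chain}
J(u)\leq\liminf_{n\to\infty}J_{a_n}(u_{a_n})
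\leq\limsup_{n\to\infty}J_{a_n}(S_{a_n}p)\leq J(p).
\end{equation}
By uniqueness of the minimizer, $u=p$. Hence $u_a\to p$ as $a\to0$, and
Theorem~\ref{thm:main} is proved.\qed

\section{Extension to norm convergence}

It remains to prove Corollary~\ref{cor:norm}. Let $G_a$ and $G$ now denote the
two sides of \eqref{eq:trap}, and add $\int K|u|^2d\gamma$ to both $J_a$ and $J$.
This term is non-negative and rotation invariant. It is lower semicontinuous
under norm convergence by Fatou's lemma, and it does not increase when $p$ is
replaced by $S_ap$. Thus \eqref{eq:apriori} and \eqref{eq:chain} remain valid,
and the argument of Section~\ref{ss:res} shows that $G_a\to G$ strongly.

By \eqref{eq:gap} and \eqref{eq:apriori}, which hold for every $\psi\in\Hh$,
\[
\|G_a(1-P_0)\|^2=\|(1-P_0)G_a\|^2\leq\frac{\eps_\ell(a)}{4\mu},
\]
while $G(1-P_0)=0$. On $\Hh_L$ the projection $P_0$ has finite rank, so
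$(G_a-G)P_0\to0$ in norm there. This proves norm convergence on each sector.

Finally, let $\lambda>0$. Then $C=(\mu+H^{(0)}+K)^{-1}$ is compact, since a bound
on the form of $\mu+H^{(0)}+K$ bounds the $L^2$ norms of $\Psi$, $|x|\Psi$ and
$\nabla\Psi$ for the wave function $\Psi=\rme^{-|z|^2/2}u$. The norm of $C$ on
$\Hh_L$ therefore tends to zero as $|L|\to\infty$. For $\eps_\ell(a)\leq1$ we
have $0\leq G_a\leq C$, and hence also $0\leq G\leq C$. So the norm of $G_a-G$ on
$\Hh_L$ is small for large $|L|$, uniformly in such $a$. Together with the
convergence on each sector, this gives $\|G_a-G\|\to0$.\qed

\end{document}
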